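\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\fd}{{\mathfrak{d}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tmax}{\otimes_{\max}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

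\title[The closed ideals of $B(H) \otimes B(H)$]
{The spatial tensor square of $B(H)$ has $2^{\fc}$ closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Wassermann showed in 1978 that $B(H) \otimes_{\min} B(H)$ has a closed
ideal which is not a sum of product ideals. We prove that it has exactly
$2^{\fc}$ closed ideals, and that $A \otimes_{\min} B(H)$ has at least
this many whenever $A$ is not exact. One of our ideals shows that the
maximal tensor square of the Calkin algebra does not have real rank
zero. Its real rank is one, which answers a question of Thiel.
\end{abstract}

\maketitle

Write $B$ for the algebra of bounded operators on $H = \ell^2(\N)$,
write $K$ for the compact operators, and let $Q = B/K$ be the Calkin
algebra. The algebra $B$ has three closed ideals. In this paper we
determine how many closed ideals its spatial tensor square has, and we
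use one of them to answer Question~4.13 of~\cite{Th}.

The set $\N$ includes~$0$, and $\fc = 2^{\aleph_0}$. Ideals of
C*-algebras are closed and two-sided. For C*-algebras, $\otimes$ is the
spatial (minimal) tensor product and $\odot$ is the algebraic one; our
general reference is~\cite{BO}. Four nontrivial ideals of $B \otimes B$
are visible at once:
\[
K \otimes K, \qquad K \otimes B, \qquad B \otimes K, \qquad
I_0 = K \otimes B + B \otimes K.
\]
There is also the ideal
\[
J = \ker ( B \otimes B \to Q \otimes Q ),
\]
which contains every proper ideal (see Lemma~\ref{L.max}).

For the Haagerup tensor product~\cite{ASS} and for the operator space
projective tensor product~\cite{JK}, the analogues of the four visible
ideals are the only nontrivial closed ideals. Wassermann~\cite{Wa1}
discovered that this fails for the spatial tensor product. The cause is
that $B$ is not exact. Kirchberg~\cite{Ki} proved that a C*-algebra $A$
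is exact if and only if the ideal
\[
F(A) = \ker ( A \otimes B \to A \otimes Q )
\]
equals $A \otimes K$. Kernels of this kind, with their sums and
intersections, account for only finitely many ideals of $B \otimes B$.
Little else has been known about ideals of spatial tensor products in
the absence of exactness (see \cite[Section~3]{GJ}). To our knowledge,
it has not even been decided whether $B \otimes B$ has infinitely many
ideals.

The closest counting results are due to Ozawa and Pisier~\cite{OP}.
They found $\fc$ different C*-norms on $B \odot B$, and $2^{\fc}$
different C*-norms, indexed by ultrafilters, on
$\big( \prod_n M_n \big) \odot B$. The C*-norms on $B \odot B$
correspond to ideals inside the kernel of $B \tmax B \to B \otimes B$,
and so they produce no ideals of $B \otimes B$.

\begin{theorem}\label{T1}
The algebra $B \otimes B$ has exactly $2^{\fc}$ ideals, and exactly
$2^{\fc}$ primitive ideals lie between $I_0$ and~$J$. The maximal ideal
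$J$ is not countably generated.
\end{theorem}

\begin{proof}
Since $B \otimes B$ has cardinality~$\fc$, it has at most $2^{\fc}$
ideals. The rest is contained in Corollary~\ref{C.prim} and
Theorem~\ref{T.gen}.
\end{proof}

The ideals in Theorem~\ref{T1} come from a corner of $B \otimes B$ that
can be computed exactly: it is the uniform Roe algebra of~$\N$. This
also gives a complete description of one interval in the ideal lattice
(Corollary~\ref{C.interval}). A different argument shows that every
failure of exactness produces this many ideals.

\begin{theorem}\label{T2}
If a C*-algebra $A$ is not exact, then at least $2^{\fc}$ ideals of
$A \otimes B$ lie between $A \otimes K$ and $F(A)$, and $A \otimes B$
has at least $2^{\fc}$ primitive ideals.
\end{theorem}

\begin{proof}
By Kirchberg's theorem, Theorem~\ref{T.nonexact} applies to $L = F(A)$.
\end{proof}

Osaka~\cite{Os} proved that $B \otimes B$ does not have real rank zero.
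Its quotient $Q \otimes Q$ is purely infinite and simple, and so does
have real rank zero. Thiel \cite[Question~4.13]{Th} asked for the real
rank of $Q \tmax Q$, and suspected that it is not zero.

\begin{theorem}\label{T3}
Both $Q \tmax Q$ and $(B \otimes B)/I_0$ have real rank one.
\end{theorem}

\begin{proof}
The second algebra is generated by two commuting unital copies of~$Q$,
so it is a quotient of the first. Real rank does not increase in
quotients. Now combine Theorem~\ref{T.rr} and Proposition~\ref{P.rr}.
\end{proof}

For simple algebras Theorem~\ref{T2} becomes a dichotomy. The exact
case is known (see \cite[Section~3]{GJ}).

\begin{corollary}\label{C4}
Let $A$ be a nonzero separable simple C*-algebra. The number of ideals
of $A \otimes B$ is $3$ if $A$ is exact, and is $2^{\fc}$ otherwise.
\end{corollary}

\begin{proof}
The ideal $A \otimes K$ is simple and essential. If $A$ is exact, the
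quotient is $A \otimes Q$, which is simple by Takesaki's
theorem~\cite{Ta}. Otherwise use Theorem~\ref{T2} and
$|A \otimes B| = \fc$.
\end{proof}

\section{Kazhdan projections}\label{S.Kazhdan}

Direct sums of finite dimensional representations of a group with
property~(T) are a familiar source of counterexamples concerning tensor
products; see \cite{Wa2} and \cite[Section~3.7]{BO}. The projection
used below comes from that circle of ideas. What we add is the
computation of its corner.

\begin{notation}\label{N.HS}
Let $(\xi_i)_{i \in \N}$ be the standard basis of $H$, and let $p_r$ be
the projection onto the span of $\{ \xi_i \colon i < r \}$. We identify
$H \otimes H$ with the Hilbert--Schmidt operators on $H$ by sending
$\xi_i \otimes \xi_j$ to the $(i,j)$ matrix unit. Thus
\[
(a \otimes b) T = a T b^{t},
\]
where $b^t$ is the transpose, and every vector $T \in H \otimes H$ has
a rank. We write $\|T\|_2$ for its Hilbert space norm and $\|T\|$ for
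its operator norm. Note that $K \otimes K$ is the algebra of all compact
operators on $H \otimes H$.

Let $\Gamma = \SL_3(\Z)$. If $\rho$ is a unitary representation of
$\Gamma$ on $H$ by real matrices, let $P_\rho$ be the projection of
$H \otimes H$ onto the space of Hilbert--Schmidt operators commuting
with~$\rho(\Gamma)$.
\end{notation}

\begin{lemma}\label{L.Kazhdan}
The projection $P_\rho$ belongs to $B \otimes B$.
\end{lemma}

\begin{proof}
Set $u_g = \rho(g) \otimes \rho(g)$. Then
$u_g T = \rho(g) T \rho(g)^*$, so $P_\rho$ is the projection onto the
invariant vectors of~$u$. The group $\Gamma$ has property~(T)
(see~\cite{BHV}). Hence there are a finite set $G \subseteq \Gamma$ and
$\kappa > 0$ such that
$\sum_{g \in G} \| u_g T - T \|_2^2 \geq \kappa \|T\|_2^2$ whenever
$P_\rho T = 0$. The element $\sum_{g \in G} (1 - u_g)^* (1 - u_g)$ of
$B \odot B$ therefore has spectrum in $\{0\} \cup [\kappa, \infty)$,
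and $P_\rho$ is the projection onto its kernel.
\end{proof}

\begin{notation}\label{N.P}
For $n \in \N$, use Bertrand's postulate to choose a prime $\ell_n$ with
$2^n < \ell_n \leq 2^{n+1}$. The group $\Gamma$ acts doubly
transitively on the projective plane over the field with $\ell_n$
elements. So its representation $\pi_n$ on the space $H_n$ of complex
functions with sum zero on this plane is irreducible. The dimensions
$d_n = \ell_n^2 + \ell_n$ are strictly increasing, and
\begin{equation}\label{E.dim}
4^n \leq d_n \leq 6 \cdot 4^n.
\end{equation}
Give each $H_n$ an orthonormal basis of real functions, and use these
bases to identify $\bigoplus_n H_n$ with~$H$. Let $e_n$ be the
projection onto~$H_n$. Put $\pi = \bigoplus_n \pi_n$ and $P = P_\pi$.
By Schur's lemma, the vectors
\[
\Omega_n = d_n^{-1/2} e_n \qquad (n \in \N)
\]
form an orthonormal basis for the range of~$P$.

We regard operators on the range of $P$ as matrices in this basis, and
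extend them by zero to $H \otimes H$. A \emph{band matrix} is a bounded
matrix with only finitely many nonzero diagonals. The norm closure $R$
of the band matrices is the \emph{uniform Roe algebra} of~$\N$. It is
generated by the diagonal algebra $\ell^\infty$ and the shift
$\sigma \colon \Omega_n \mapsto \Omega_{n+1}$. Let $K_R \subseteq R$ be
the ideal of compact operators. For $S \subseteq \N$ let $\chi_S \in R$
be the corresponding diagonal projection.
\end{notation}

\begin{thm}\label{T.corner}
We have $P (B \otimes B) P = R$ and $P I_0 P = K_R$.
\end{thm}

\begin{proof}
Let $a, b \in B$ be contractions. The matrix entries of
$P (a \otimes b) P$ are
\begin{equation}\label{E.entry}
\langle (a \otimes b) \Omega_m, \Omega_n \rangle
 = (d_m d_n)^{-1/2} \Tr ( e_n a e_m b^t ).
\end{equation}
The operator $e_n a e_m b^t$ is a contraction of rank at most
$\min (d_m, d_n)$. By~\eqref{E.dim}, the entry~\eqref{E.entry} has
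absolute value at most $\sqrt{6} \cdot 2^{-|m-n|}$. So
$P (a \otimes b) P$ is the norm convergent sum of its diagonals. This
proves $P (B \otimes B) P \subseteq R$.

If $(c_n) \in \ell^\infty$, then
$P \big( \sum_n c_n e_n \otimes 1 \big) P$ is the diagonal matrix with
entries~$c_n$. Next let $v \in B$ be an isometry which maps the basis of
$H_n$ into the basis of $H_{n+1}$ for each~$n$. Then $v e_n v^t$ is a
subprojection of $e_{n+1}$ of rank~$d_n$, so
\[
P (v \otimes v) \Omega_n = (d_n / d_{n+1})^{1/2} \, \Omega_{n+1}.
\]
These weights are at least $24^{-1/2}$. Multiplying by a bounded
diagonal matrix, we get $\sigma \in P (B \otimes B) P$. Hence
$P (B \otimes B) P = R$.

If $a$ or $b$ has finite rank~$r$, then the entry~\eqref{E.entry} has
absolute value at most $r 2^{-m-n}$, so $P (a \otimes b) P$ is compact.
Thus $P I_0 P \subseteq K_R$. The reverse inclusion holds because
$K_R \subseteq K \otimes K \subseteq I_0$.
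\end{proof}

Call a nonempty family $\cJ$ of subsets of $\N$ an \emph{invariant set
ideal} if it is closed under subsets, finite unions, and the
translations $S \mapsto (S + k) \cap \N$ for $k \in \Z$. The next lemma
is a special case of the description of ideals in uniform Roe algebras
by Chen and Wang~\cite{CW}. In this case the proof is short.

\begin{lemma}\label{L.Roe}
The map $L \mapsto \{ S \subseteq \N \colon \chi_S \in L \}$ is an order
isomorphism from the ideals of $R$ onto the invariant set ideals.
\end{lemma}

\begin{proof}
Put $\sigma_k = \sigma^k$ and $\sigma_{-k} = (\sigma^*)^k$ for
$k \geq 0$. Since $\sigma_k \chi_S \sigma_k^* = \chi_{(S+k) \cap \N}$,
the family attached to $L$ is an invariant set ideal.

For $|z| = 1$ let $u_z \in R$ be the diagonal unitary with
entries~$z^n$. For $x \in R$, the function $z \mapsto u_z x u_z^*$ is
norm continuous. Its $k$th Fourier coefficient $x_k$ is the $k$th
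diagonal of~$x$. By Fej\'er's theorem, $x \in L$ if and only if
$x_k \in L$ for all~$k$. Moreover $\sigma_k^* x_k \in \ell^\infty$ and
$x_k = \sigma_k \sigma_k^* x_k$. So $L$ is generated by
$L \cap \ell^\infty$, and therefore by the projections $\chi_S$ it
contains. Thus our map is an order embedding.

Let $\cJ$ be an invariant set ideal. The band matrices $x$ with
$\{ n \colon x \Omega_n \neq 0 \} \in \cJ$ form an algebraic ideal in
the algebra of band matrices. Its closure $L$ is an ideal of $R$
containing $\chi_S$ for all $S \in \cJ$. If $\| \chi_S - x \| < 1$,
then $x \Omega_n \neq 0$ for all $n \in S$. Hence $\chi_S \in L$
implies $S \in \cJ$.
\end{proof}

Let $I_P$ be the ideal of $B \otimes B$ generated by~$P$. Recall that
for a projection $p$ in a C*-algebra $A$, the map $L \mapsto p L p$ is
an order isomorphism from the ideals of $A$ contained in the ideal
generated by $p$ onto the ideals of $p A p$.

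\begin{coro}\label{C.interval}
We have $I_P \cap I_0 = K \otimes K$. The lattice of ideals of
$B \otimes B$ between $I_0$ and $I_0 + I_P$ is isomorphic to the lattice
of invariant set ideals containing the finite sets.
\end{coro}

\begin{proof}
The ideal $I_P$ contains a nonzero compact operator, so it contains
$K \otimes K$. By Theorem~\ref{T.corner}, the ideals $I_P \cap I_0$ and
$K \otimes K$ have the same corner~$K_R$. So they are equal. It follows
that $(I_0 + I_P)/I_0 \cong I_P / (K \otimes K)$. The ideals of this
algebra correspond to the ideals of $R$ containing~$K_R$, and
Lemma~\ref{L.Roe} applies.
\end{proof}

\begin{coro}\label{C.prim}
There are $2^{\fc}$ irreducible representations of $B \otimes B$ with
pairwise distinct kernels, each of which vanishes on $I_0$ and has the
compact operators in its range.
\end{coro}

\begin{proof}
Let $D = \{ 2^k \colon k \in \N \}$. For a nonprincipal ultrafilter
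$\cU$ on~$D$, define a state on $B \otimes B$ by
\[
\varphi (x) = \lim_{n \to \cU} \langle x \Omega_n, \Omega_n \rangle.
\]
Let $\theta$ be its GNS representation, with cyclic vector~$\eta$. By
Theorem~\ref{T.corner}, $\varphi$ vanishes on~$I_0$, and hence so
does~$\theta$.

A band matrix has only finitely many nonzero off-diagonal entries in
$D \times D$. So, again by Theorem~\ref{T.corner}, every element of
$\chi_D (B \otimes B) \chi_D$ is the sum of a diagonal matrix and a
compact one. Therefore $\varphi$ is multiplicative on this corner.
Since $\varphi (\chi_D) = 1$, we obtain
\[
\theta (\chi_D) \theta (x) \eta
 = \theta (\chi_D x \chi_D) \eta = \varphi (x) \eta
\]
for all $x \in B \otimes B$. Thus $\theta (\chi_D)$ is the projection
onto~$\C \eta$. As $\eta$ is cyclic, the range of $\theta$ contains all
compact operators, and in particular $\theta$ is irreducible.

For $S \subseteq D$ we have $\theta (\chi_S) \leq \theta (\chi_D)$, so
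$\theta (\chi_S) = 0$ exactly when $S \notin \cU$. Hence
$\ker \theta$ determines~$\cU$. A countably infinite set carries
$2^{\fc}$ nonprincipal ultrafilters.
\end{proof}

\section{The maximal ideal}\label{S.max}

The \emph{dominating number} $\fd$ is the least size of a family of
functions $\N \to \N$ such that every function $\N \to \N$ is eventually
dominated by a member of the family. One has
$\aleph_1 \leq \fd \leq \fc$. The following theorem shows that the
singly generated ideal $I_P$ is a small part of~$J$.

\begin{thm}\label{T.gen}
No set of cardinality less than $\fd$ generates $J$ as an ideal.
\end{thm}

The proof rests on a description of $J$ in terms of vectors of small
rank. We begin with a standard fact.

\begin{lemma}\label{L.max}
Every proper ideal of $B \otimes B$ is contained in~$J$.
\end{lemma}

\begin{proof}
Let $L$ be a maximal ideal. The stable algebras $K \otimes B$ and
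$B \otimes K$ have no nonzero unital quotients, so their images in the
simple unital algebra $(B \otimes B)/L$ are zero. We get a unital
homomorphism $Q \odot Q \to (B \otimes B)/L$ with dense range. It is
injective, because a tensor product of central simple algebras is
simple. The spatial norm is the least C*-norm~\cite{Ta}, so the map
$B \otimes B \to Q \otimes Q$ factors through $(B \otimes B)/L$.
\end{proof}

\begin{definition}\label{D.mu}
For $x \in B \otimes B$, $m \geq 0$ and $n \geq 1$, set
\[
\mu_{m,n} (x) = \inf_V \, \sup \big\{ \| x T \|_2 \colon
 T \in V \otimes V, \ \|T\|_2 \leq 1, \ \rank T \leq n \big\},
\]
where $V$ runs over the closed subspaces of $H$ of codimension at
most~$m$.
\end{definition}

This quantity is nonincreasing in~$m$. For $x, y \in B \otimes B$ and
$a, b \in B$ it satisfies
\begin{align}
| \mu_{m,n} (x) - \mu_{m,n} (y) | & \leq \| x - y \|, \label{E.mu1} \\
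\mu_{m + m', n} (x + y) & \leq \mu_{m,n} (x) + \mu_{m',n} (y),
 \label{E.mu2} \\
\mu_{2m, n} \big( y x (a \otimes b) \big)
 & \leq \|y\| \, \|a\| \, \|b\| \, \mu_{m,n} (x). \label{E.mu3}
\end{align}
The first inequality is clear. For the second, intersect the two
subspaces. For the third, replace $V$ by $a^{-1}(V) \cap b^{-1}(V)$ and
note that $a \otimes b$ does not increase ranks.

The following observation will be used here and in
Section~\ref{S.nonexact}. Suppose that $w_r \colon \C^n \to H$, for
$r \in \N$, are isometries with $p_r w_r = 0$, and that $\cU$ is a
nonprincipal ultrafilter on~$\N$. Then
\begin{equation}\label{E.psi}
\psi (b) = \lim_{r \to \cU} w_r^* b w_r
\end{equation}
exists in norm and defines a unital completely positive map
$B \to M_n$. It vanishes on~$K$, so it factors through a unital
completely positive map on~$Q$.

\begin{lemma}\label{L.J}
An element $x \in B \otimes B$ belongs to $J$ if and only if
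$\lim_{m \to \infty} \mu_{m,n} (x) = 0$ for every~$n$.
\end{lemma}

\begin{proof}
By \eqref{E.mu1}--\eqref{E.mu3}, the elements satisfying the condition
form an ideal. It does not contain~$1$, so it lies in $J$ by
Lemma~\ref{L.max}.

Suppose that the condition fails for $x$ and~$n$. Then there are
$\delta > 0$ and unit vectors
$T_r \in (1 - p_r) H \otimes (1 - p_r) H$ of rank at most $n$ with
$\| x T_r \|_2 \geq \delta$ for all~$r$. Choose isometries
$w_r, w_r' \colon \C^n \to (1 - p_r) H$ such that $T_r$ is in the range
of $w_r \otimes w_r'$, and define $\psi$ and $\psi'$ as
in~\eqref{E.psi}. The formula
\[
(\psi \otimes \psi') (y)
 = \lim_{r \to \cU} (w_r \otimes w_r')^* \, y \, (w_r \otimes w_r')
\]
holds for elementary tensors, and so for all $y \in B \otimes B$. Thus
$\| (\psi \otimes \psi') (x^* x) \| \geq \delta^2$. Since
$\psi \otimes \psi'$ factors through $Q \otimes Q$, we have
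$x \notin J$.
\end{proof}

\begin{lemma}\label{L.mult}
For every $g \colon \N \to \N$ there is a projection $P' \in J$ such
that $\mu_{g(n), d_n} (P') = 1$ for all~$n$.
\end{lemma}

\begin{proof}
Let $k_n = g(n) d_n + 1$. Use the product bases to identify
$\bigoplus_n H_n \otimes \C^{k_n}$ with~$H$. Set
$\rho = \bigoplus_n \pi_n \otimes 1$ and $P' = P_\rho$.

Let $V \subseteq H$ be a closed subspace of codimension at most~$g(n)$.
The requirement $H_n \otimes \zeta \subseteq V$ imposes at most
$g(n) d_n$ linear conditions on $\zeta \in \C^{k_n}$, so some unit
vector $\zeta$ satisfies it. If $(\eta_i)$ is the chosen basis
of~$H_n$, then
\[
d_n^{-1/2} \sum_i (\eta_i \otimes \zeta) \otimes (\eta_i \otimes \zeta)
\]
is a unit vector of rank $d_n$ in $V \otimes V$. As an operator it is
$d_n^{-1/2} 1_{H_n} \otimes \zeta \zeta^t$, which commutes
with~$\rho$. Hence $\mu_{g(n), d_n} (P') = 1$.

To see that $P' \in J$, consider the subspace
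$V_N = \bigoplus_{l \geq N} H_l \otimes \C^{k_l}$, which has finite
codimension. Let $T \in V_N \otimes V_N$ be a unit vector of rank at
most~$n$, and put $T' = P' T$. Then $T' \in V_N \otimes V_N$, and $T'$
commutes with~$\rho$. The eigenspace of $|T'|$ for any nonzero
eigenvalue is a $\rho$-invariant subspace of~$V_N$, so it has dimension
at least~$d_N$. Therefore $\| T' \| \leq d_N^{-1/2} \| T' \|_2$, and
\[
\| T' \|_2^2 = \langle T, T' \rangle
 \leq \Tr (|T|) \, \| T' \| \leq (n / d_N)^{1/2} \| T' \|_2.
\]
So $\| P' T \|_2 \leq (n / d_N)^{1/2}$. Let $N \to \infty$ and apply
Lemma~\ref{L.J}.
\end{proof}

Taking $g = 0$ in this proof shows that $P \in J$.

\begin{proof}[Proof of Theorem~\ref{T.gen}]
Let $X \subseteq J$ have cardinality less than~$\fd$. For $x \in X$,
Lemma~\ref{L.J} provides $f_x \colon \N \to \N$ with
$\mu_{f_x(n), d_n} (x) \leq 2^{-n}$ for all~$n$. The set $X$ has fewer
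than $\fd$ finite sequences. So there is $g \colon \N \to \N$ such
that, for any $x_1, \ldots, x_k \in X$, the inequality
\begin{equation}\label{E.g}
g(n) \geq 2 \sum_{i=1}^k f_{x_i} (n)
\end{equation}
holds for infinitely many~$n$. Let $P' \in J$ be given by
Lemma~\ref{L.mult}.

Consider an element $y = \sum_{i=1}^k y_i x_i (a_i \otimes b_i)$ with
$x_i \in X$, $y_i \in B \otimes B$ and $a_i, b_i \in B$. By
\eqref{E.mu2} and~\eqref{E.mu3}, there is a constant $C$ such that
$\mu_{g(n), d_n} (y) \leq C 2^{-n}$ whenever \eqref{E.g} holds. Now
\eqref{E.mu1} gives $\| P' - y \| \geq 1$. Such elements $y$ are dense
in the ideal generated by~$X$, so that ideal does not contain~$P'$.
\end{proof}

\section{Nonexact C*-algebras}\label{S.nonexact}

For a general C*-algebra $A$ we have no Kazhdan projection to work
with. Instead we cut an arbitrary element of $F(A)$ into blocks which
are detected by subspaces of very different dimensions. As
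in~\cite{OP}, the objects being counted are indexed by ultrafilters.

\begin{thm}\label{T.nonexact}
Let $A$ be a C*-algebra, and let $L$ be an ideal of $A \otimes B$ with
$A \otimes K \subsetneq L \subseteq F(A)$. Then there are $2^{\fc}$
primitive ideals of $A \otimes B$ which contain $A \otimes K$ and whose
intersections with $L$ are pairwise incomparable.
\end{thm}

Represent $A$ faithfully on a Hilbert space $H_A$, so that
$A \otimes B$ acts on $H_A \otimes H$. The operators $1 \otimes b$, for
$b \in B$, are multipliers of $A \otimes B$, and hence of each of its
ideals.

\begin{definition}\label{D.nu}
For $x \in A \otimes B$, a closed subspace $V \subseteq H$, and
$n \geq 1$, let $\| x \|_{V,n}$ be the supremum of
$\| x (1 \otimes e) \|$ over the projections $e$ of rank at most $n$
with range in~$V$. For $m \geq 0$ set
\[
\nu_{m,n} (x) = \inf \big\{ \| x \|_{V,n} \colon
 \mbox{$V$ has codimension at most $m$} \big\}.
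\]
\end{definition}

For $x, y \in A \otimes B$, $a \in A$ and $b \in B$ we have
\begin{align}
\nu_{m,n} (x) & \leq \| x \|, \label{E.nu1} \\
\nu_{m + m', n} (x + y) & \leq \nu_{m,n} (x) + \nu_{m',n} (y),
 \label{E.nu2} \\
\nu_{m, n} \big( y x (a \otimes b) \big)
 & \leq \|y\| \, \|a\| \, \|b\| \, \nu_{m,n} (x). \label{E.nu3}
\end{align}
In~\eqref{E.nu3} we also allow $y = 1$ and $a = 1$. To prove it,
replace $V$ by $b^{-1} (V)$. If $e$ has rank at most $n$ and range in
$b^{-1} (V)$, then the range projection $e'$ of $b e$ has rank at most
$n$ and range in~$V$, and
$x (a \otimes b) (1 \otimes e) = x (1 \otimes e') (a \otimes b e)$.

The next two lemmas give an upper bound and a lower bound.

\begin{lemma}\label{L.upper}
If $x \in F(A)$ and $n \geq 1$, then
$\lim_{r \to \infty} \| x \|_{(1 - p_r) H, \, n} = 0$.
\end{lemma}

\begin{proof}
The sequence is nonincreasing. If its limit is not zero, there are
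$\delta > 0$ and isometries $w_r \colon \C^n \to (1 - p_r) H$ with
$\| x (1 \otimes w_r) \| \geq \delta$ for all~$r$. Define $\psi$
by~\eqref{E.psi}. Then
\[
(\id \otimes \psi) (y)
 = \lim_{r \to \cU} (1 \otimes w_r)^* \, y \, (1 \otimes w_r)
\]
in norm, first for elementary tensors and then for all
$y \in A \otimes B$. So $(\id \otimes \psi) (x^* x) \neq 0$. This is
impossible, since $\id \otimes \psi$ factors through $A \otimes Q$.
\end{proof}

\begin{lemma}\label{L.lower}
Let $x \in A \otimes B$ satisfy $\dist (x, A \otimes K) > \delta > 0$,
and let $m, r \in \N$. Then there is $n > r$ with the following
property. For every closed subspace $V \subseteq H$ of codimension at
most~$m$, the projection $e$ onto $V \cap (p_n - p_r) H$ satisfies
$\| x (1 \otimes e) \| > \delta$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $n > r$ there is a projection
$f_n \leq p_n - p_r$ of rank at most $m$ such that
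\[
\big\| x \big( 1 \otimes (p_n - p_r - f_n) \big) \big\| \leq \delta.
\]
Some subsequence of $(f_n)$ converges in the weak operator topology to
a positive operator~$f$. Fatou's lemma gives $\Tr (f) \leq m$, so $f$
is compact. Closed balls are closed in the weak operator topology, and
therefore
\[
\big\| x - x \big( 1 \otimes (p_r + f) \big) \big\| \leq \delta.
\]
But $x (1 \otimes (p_r + f)) \in A \otimes K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.nonexact}]
Choose $x \in L$ and $\delta > 0$ with
$\dist (x, A \otimes K) > \delta$. We construct integers
$0 = r_0 < n_0 < r_1 < n_1 < \cdots$. Given~$r_j$, let $n_j$ be
provided by Lemma~\ref{L.lower} for $r = r_j$ and $m = j r_j$. Then use
Lemma~\ref{L.upper} to choose $r_{j+1} > n_j$ with
\begin{equation}\label{E.tail}
\| x \|_{(1 - p_{r_{j+1}}) H, \, n_j} \leq 2^{-j}.
\end{equation}
For $S \subseteq \N$ put
\[
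q_S = \sum_{j \in S} (p_{n_j} - p_{r_j})
\qquad \mbox{and} \qquad
x_S = x (1 \otimes q_S) \in L.
\]

Let $\cU$ be a nonprincipal ultrafilter on~$\N$. For
$y \in A \otimes B$ define
\[
\nu_{\cU} (y) = \inf_{k \geq 1} \, \lim_{j \to \cU} \nu_{k r_j, n_j} (y).
\]
By \eqref{E.nu1} and~\eqref{E.nu2}, this is a continuous seminorm.
By~\eqref{E.nu3}, its kernel $N_{\cU}$ is an ideal. If $b$ has finite
rank, then $\nu_{m,n} (a \otimes b) = 0$ for $m \geq \rank b$. Since
$r_j \to \infty$, it follows that $A \otimes K \subseteq N_{\cU}$.

We claim that $x_S \in N_{\cU}$ if and only if $S \notin \cU$. First let
$j \notin S$. Then $q_S$ maps the subspace $(1 - p_{r_j}) H$, which has
codimension~$r_j$, into $(1 - p_{r_{j+1}}) H$. So \eqref{E.tail} gives
$\nu_{r_j, n_j} (x_S) \leq 2^{-j}$. Thus $\nu_{\cU} (x_S) = 0$ if
$S \notin \cU$. Now let $j \in S$ and $j \geq k$, and let $V$ have
codimension at most~$k r_j$. The projection $e$ onto
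$V \cap (p_{n_j} - p_{r_j}) H$ has rank at most $n_j$ and satisfies
$q_S e = e$. By the choice of~$n_j$,
\[
\| x_S \|_{V, n_j} \geq \| x (1 \otimes e) \| > \delta.
\]
Thus $\nu_{\cU} (x_S) \geq \delta$ if $S \in \cU$. The claim is proved.

Every ideal is an intersection of primitive ideals. So there is a
primitive ideal $M_{\cU} \supseteq N_{\cU}$ with
$x_{\N} \notin M_{\cU}$. Since $x_{\N} = x_S + x_{\N \setminus S}$, we
still have $x_S \in M_{\cU}$ if and only if $S \notin \cU$. If
$\cU' \neq \cU$ and $S \in \cU' \setminus \cU$, then $x_S$ belongs to
$L \cap M_{\cU}$ and not to $M_{\cU'}$. Hence the $2^{\fc}$ ideals
$L \cap M_{\cU}$ are pairwise incomparable.
\end{proof}

\section{Real rank}\label{S.rr}

A unital C*-algebra $A$ has \emph{real rank} at most $n$ if the tuples
$(x_0, \ldots, x_n)$ of selfadjoint elements with $\sum_i x_i^2$
invertible are dense among all selfadjoint $(n+1)$-tuples. If $A$ has
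real rank zero, then so does $M_k (A)$ for every~$k$, and projections
lift from every quotient of $M_k(A)$
(\cite[Theorems 2.10 and~3.14]{BP}). Consequently the exponential map
$K_0 (A/L) \to K_1 (L)$ vanishes for every ideal~$L$. This is the usual
obstruction to real rank zero for tensor products; compare~\cite{Os}.
We apply it to the ideal generated by~$P$.

\begin{thm}\label{T.rr}
The algebra $E = (B \otimes B)/I_0$ does not have real rank zero.
\end{thm}

\begin{proof}
We first show that $K_1 (E) = 0$. Choose isometries
$t_0, t_1, \ldots \in B$ with $\sum_n t_n t_n^* = 1$ strongly. Put
$\alpha (b) = \sum_n t_n b t_n^*$ and $t = \sum_n t_{n+1} t_n^*$. Then
$t_0$ and $t$ are isometries with orthogonal ranges, and
$\alpha (b) = t_0 b t_0^* + t \alpha (b) t^*$. So
$(\id \otimes \alpha)_* = \id + (\id \otimes \alpha)_*$ on
$K_* (B \otimes B)$, and hence $K_* (B \otimes B) = 0$. Next, there is
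an exact sequence
\[
0 \longrightarrow K \otimes B \longrightarrow I_0
  \longrightarrow Q \otimes K \longrightarrow 0.
\]
Since $K_0 (B) = K_0 (Q) = 0$, we get $K_0 (I_0) = 0$. Exactness of
$K_1 (B \otimes B) \to K_1 (E) \to K_0 (I_0)$ now gives $K_1 (E) = 0$.

Let $L$ be the image of $I_P$ in~$E$. By Corollary~\ref{C.interval},
$L \cong I_P / (K \otimes K)$. By Theorem~\ref{T.corner}, the operator
$w = \sigma + 1 - P$ belongs to $I_P + \C 1$. It is an isometry, and
$1 - w w^*$ has rank one. So the index map
$K_1 (L) \to K_0 (K \otimes K) = \Z$ is nonzero, and $K_1 (L) \neq 0$.

The sequence $K_0 (E/L) \to K_1 (L) \to K_1 (E) = 0$ is exact. Therefore
the exponential map for $L$ does not vanish.
\end{proof}

To get the exact value we also need an upper bound.

\begin{prop}\label{P.rr}
The real rank of $Q \tmax Q$ is at most one.
\end{prop}

Two lemmas prepare for the proof. The first combines a block
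tridiagonal decomposition with a slowly varying diagonal operator. Both
are taken, with small changes, from Farah, Phillips and Stepr\={a}ns
\cite[Lemmas 4.4 and~4.6]{FPS}. The second is a version of the positive
commutator (virial) argument from spectral theory.

\begin{lemma}\label{L.slow}
For every finite set $X \subseteq Q$ there are a selfadjoint $h \in Q$
commuting with $X$ and isometries $s_0, s_1, s_2 \in Q$ such that
$h s_k = k s_k$ for $k = 0, 1, 2$.
\end{lemma}

\begin{proof}
Lift $X$ to a finite set $Y \subseteq B$. Choose
$0 = r_0 < r_1 < \cdots$ so that
\[
\| (1 - p_{r_{n+1}}) a p_{r_n} \| \leq 2^{-n}
\qquad \mbox{and} \qquad
\| p_{r_n} a (1 - p_{r_{n+1}}) \| \leq 2^{-n}
\]
for all $a \in Y$ and $n \in \N$. Put $q_n = p_{r_{n+1}} - p_{r_n}$.
Each $a \in Y$ differs from $a' = \sum_{|m - n| \leq 1} q_m a q_n$ by
the compact operator
\[
\sum_n \big[ (1 - p_{r_{n+2}}) a q_n + q_n a (1 - p_{r_{n+2}}) \big].
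\]
Choose $g \colon \N \to [0,2]$ which takes each of the values $0$, $1$,
$2$ infinitely often and satisfies $g(n+1) - g(n) \to 0$. Set
$h_0 = \sum_n g(n) q_n$. Then
\[
[h_0, a'] = \sum_n \big( g(n+1) - g(n) \big)
   ( q_{n+1} a q_n - q_n a q_{n+1} )
\]
is compact. The eigenspaces of $h_0$ for $0$, $1$ and $2$ are infinite
dimensional, so they are the ranges of isometries. Take the images
in~$Q$.
\end{proof}

\begin{lemma}\label{L.virial}
Let $x$, $b$ and $h$ be selfadjoint elements of a unital
C*-algebra~$A$. Suppose that $[h, b] = 0$ and that
$x^2 + (h - \lambda)^2$ is invertible for every $\lambda \in \R$. Then
there is a selfadjoint $y \in A$ such that $x^2 + (b + t y)^2$ is
invertible for every $t > 0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the weak* compact convex set of states $\varphi$ with
$\varphi (x^2) = 0$. If $\Sigma$ is empty, take $y = 0$. Assume that it
is not.

We claim that no $\varphi \in \Sigma$ vanishes on all commutators
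$[h, c]$ with $c \in A$. Suppose that $\varphi$ does. Then for every
continuous real function~$f$, the Cauchy--Schwarz inequality gives
\[
\varphi \big( f(h) x^2 f(h) \big) = \varphi \big( x^2 f(h)^2 \big) = 0.
\]
Let $\lambda$ be in the support of the spectral measure of $h$ with
respect to~$\varphi$. Choose $\delta > 0$ with
$x^2 + (h - \lambda)^2 \geq \delta^2$, and choose $f$ supported in
$[\lambda - \delta/2, \, \lambda + \delta/2]$ with $f(\lambda) \neq 0$.
Then
\[
0 < \delta^2 \varphi \big( f(h)^2 \big)
 \leq \varphi \big( f(h) (h - \lambda)^2 f(h) \big)
 \leq \tfrac{1}{4} \delta^2 \varphi \big( f(h)^2 \big),
\]
which is absurd.

The functionals $y \mapsto \varphi (i [h, y])$, for
$\varphi \in \Sigma$, therefore form a weak* compact convex subset of
the dual of the selfadjoint part of $A$ which does not contain~$0$. By
the Hahn--Banach theorem, there is a selfadjoint $y$ with
$\varphi (i [h, y]) > 0$ for all $\varphi \in \Sigma$.

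If $x^2 + (b + t y)^2$ were not invertible, some $\varphi \in \Sigma$
would vanish on $(b + t y)^2$. The Cauchy--Schwarz inequality would then
give $0 = \varphi ([h, b + t y]) = t \varphi ([h, y])$, contrary to the
choice of~$y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.rr}]
Let $a, b \in Q \odot Q$ be selfadjoint, and let $\ep > 0$. Applying
Lemma~\ref{L.slow} in the second tensor factor, we find a selfadjoint
$h \in Q \tmax Q$ commuting with $a$ and~$b$, and isometries
$s_0, s_1, s_2$ with $h s_k = k s_k$. Define
\[
f_0 (\lambda) = \lambda (\lambda - 1), \qquad
f_1 (\lambda) = (\lambda - 1)(\lambda - 2), \qquad
f_2 (\lambda) = \lambda (\lambda - 2).
\]
These polynomials have no common zero, and
\begin{equation}\label{E.f}
f_k (l) f_l (k) = 0 \qquad \mbox{for all $k, l \in \{0, 1, 2\}$.}
\end{equation}
Set $v = \sum_{k=0}^2 s_k f_k (h)$ and $x = a + \ep (v + v^*)$.

We check that $x^2 + (h - \lambda)^2$ is invertible for every
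$\lambda \in \R$. If it is not, then in some unital representation
there is a unit vector $\eta$ with $x \eta = 0$ and
$h \eta = \lambda \eta$. Choose $k$ with $f_k (\lambda) \neq 0$. By
\eqref{E.f}, $k \neq \lambda$. Let $e$ be the projection onto
$\ker (h - k)$ in this representation. Since $a \eta$ lies in
$\ker (h - \lambda)$, we have $e a \eta = 0$. Also
\[
e v \eta = f_k (\lambda) s_k \eta
\qquad \mbox{and} \qquad
e v^* \eta = \sum_{l=0}^2 f_l (k) \, e s_l^* \eta.
\]
In the last sum $s_l^* \eta = 0$ unless $l = \lambda$, and in that case
$f_l (k) = 0$ by~\eqref{E.f}. Hence
$e x \eta = \ep f_k (\lambda) s_k \eta \neq 0$, a contradiction.

By Lemma~\ref{L.virial}, there are selfadjoint elements $b'$ arbitrarily
close to $b$ with $x^2 + (b')^2$ invertible. Since $v$ does not depend
on~$\ep$, the pair $(a, b)$ is a limit of such pairs $(x, b')$.
\end{proof}

\section{Concluding remarks}

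Theorem~\ref{T1} counts the ideals of $B \otimes B$ but does not
classify them. Theorem~\ref{T.corner} and Lemma~\ref{L.Roe} classify
those contained in~$I_P$, and show that each of them is generated by
projections. We do not know whether this persists higher in the
lattice.

\begin{question}
Is every ideal of $B \otimes B$ generated by its projections?
\end{question}

By Theorem~\ref{T.gen}, the least number of generators of $J$ lies
between $\fd$ and~$\fc$. This determines it when $\fd = \fc$, for
instance under the Continuum Hypothesis.

\begin{question}
Is it provable in ZFC that $J$ is generated by $\fd$ elements?
\end{question}

Lemma~\ref{L.upper} depends on the compactness of the unit ball
of~$M_n$. That argument is not available when $B$ is replaced by a
factor of type~II$_\infty$ and rank is replaced by trace.

\begin{question}
Let $M$ be a factor of type~II$_\infty$ with separable predual. Does the
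spatial C*-tensor product $M \otimes M$ have $2^{\fc}$ ideals?
\end{question}

\end{document}
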